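\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\CF{\operatorname{CF}}
\def\HF{\operatorname{HF}}
\def\ind{\operatorname{ind}}

\begin{document}

\title[Periodic orbits near Morse--Bott saddles]{Periodic orbits of Hamiltonian flows near Morse--Bott saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ginzburg and Kerman found periodic orbits on a sequence of energy levels near a Bott-nondegenerate symplectic extremum. We show that no extremum is needed. Suppose that a proper Morse--Bott Hamiltonian on an arbitrary symplectic manifold has a symplectic critical submanifold whose negative bundle is orientable and whose index is not half its codimension. Then almost all nearby levels on one side of the critical value carry contractible periodic orbits. The result extends to non-symplectic submanifolds, under a sharp condition on the index. We also give a local version, which produces orbits on every level.
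\end{abstract}

\maketitle

\section{Introduction}

The Weinstein--Moser theorem \cite{We,Mo} provides periodic orbits on all energy levels close to a nondegenerate extremum of a Hamiltonian. Ginzburg and Kerman allowed the extremum to be a submanifold.

\begin{Theorem}[\cite{GK}]
\label{thm:GK}
If a smooth Hamiltonian has a Bott-nondegenerate extremum along a compact symplectic submanifold, then its flow has periodic orbits on a sequence of levels tending to that submanifold.
\end{Theorem}

The conclusion of this theorem has been strengthened several times since. Our aim is to remove the hypothesis that the critical submanifold is an extremum.

Throughout, $H$ is a smooth function on a symplectic manifold $(W^{2n},\Omega)$, and $M\subset\{H=0\}$ is a closed connected Bott-nondegenerate critical submanifold. Let $N_\pm$ be the positive and negative bundles of the Hessian, let $d_\pm$ be their ranks, and let $2r$ be the maximal rank of $\Omega|_M$. We call $M$ \emph{unbalanced} if
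\begin{equation}
\label{eq:unbalanced}
\max(d_+,d_-)+r>n.
\end{equation}
For symplectic $M$ this means that $d_+\neq d_-$, and Theorem \ref{thm:GK} concerns the case $d_+d_-=0$. Periodic orbits of $H$ are understood to be nonconstant, and periods need not be minimal.

\begin{Theorem}
\label{thm:main}
Assume that $U=H^{-1}([-\delta_0,\delta_0])$ is compact and that $0$ is the only critical value in $[-\delta_0,\delta_0]$. Let $M$ be unbalanced, with $N_\pm$ orientable. Then there is $\delta>0$ such that either almost every level in $(0,\delta)$ or almost every level in $(-\delta,0)$ carries a periodic orbit contractible in $U$.
\end{Theorem}

Nothing is assumed about $W$ or about the other critical points on the zero level. Almost existence fails in general symplectic manifolds \cite{Ze}, and the theorem appears to be new even when $M$ is a point. In that case we can also say which side carries the orbits.

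\begin{Theorem}
\label{thm:point}
Let $U$ be as in Theorem \ref{thm:main}. If the zero level contains a nondegenerate critical point of Morse index less than $n$, then almost every sufficiently small positive level carries a periodic orbit contractible in $U$.
\end{Theorem}

The orbits in these two theorems may lie far from $M$. The next result is local, and it needs neither compact levels nor orientability.

\begin{Theorem}
\label{thm:local}
Let $M$ be unbalanced. Then there is $P>0$ such that every neighborhood $V$ of $M$ contains a periodic orbit of period at most $P$.

Assume in addition that at no point of $M$ does the linearized flow have a periodic orbit on the null cone of the Hessian. Then, on one side of the critical value, every level sufficiently close to it carries such an orbit in $V$.
\end{Theorem}

Condition \eqref{eq:unbalanced} serves only to find one point of $M$ at which the linearization has an imaginary eigenvalue of nonzero Krein signature. Theorems \ref{thm:main} and \ref{thm:local} hold whenever such a point exists. Nondegeneracy can be relaxed as well; see Theorem \ref{thm:A}. As a condition on $n$, $r$ and $d_\pm$, however, \eqref{eq:unbalanced} cannot be weakened.

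\begin{Example}
A closed surface $\Sigma$ of genus two has a Morse--Bott function $f$ with a circle of minima, two saddles and a circle of maxima, all of whose regular level curves are noncontractible. Let $z_0$ be a saddle, with $f(z_0)=0$. On $\T^{2r}\times(\T^2)^d\times\Sigma^j$ consider
$$
H=\sum_{i=1}^d\pm(1-\cos 2\pi p_i)+\sum_{i=1}^jf(z_i),
$$
where $(p_i,q_i)$ are coordinates on the $i$th copy of $\T^2$. This Morse--Bott function has no contractible periodic orbits. If $d'$ of the signs are positive, the critical submanifold $\{p_i=0,\ z_i=z_0\}$ has $d_+=j+d'$ and $d_-=j+d-d'$. Every possible quadruple $(n,r,d_+,d_-)$ violating \eqref{eq:unbalanced} arises in this way: take $d'=n-r-d_-$ and $d-d'=n-r-d_+$.
\end{Example}

\begin{Example}
Equip $\C^3$ with the Hermitian form $\langle z,z\rangle=2\operatorname{Re}(z_1\bar z_3)+|z_2|^2$ and with $\Omega=\operatorname{Im}\langle\cdot,\cdot\rangle$. Put $Az=(z_2,z_3,0)$. The flow $e^{it(1+A)}$ is generated by a quadratic Hamiltonian with $\{d_+,d_-\}=\{4,2\}$. Its periodic orbits lie on the $z_1$-axis, where the Hamiltonian vanishes. Thus compactness is needed in Theorems \ref{thm:main} and \ref{thm:point}, and the additional assumption is needed in Theorem \ref{thm:local}.
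\end{Example}

For symplectic extrema, the sequence of levels in Theorem \ref{thm:GK} was replaced by a dense set in \cite{CGK} and by a set of full measure in \cite{GG1,Ma,Lu}; see \cite{Sc,Gu} for non-symplectic extrema. Ginzburg and G\"urel \cite{GG2} and Usher \cite{Us} reached all low levels under assumptions on $c_1(TW)$. Kerman \cite{Ke} bounded the number of orbits from below under resonance conditions. At an extremum the additional assumption of Theorem \ref{thm:local} holds automatically, so that theorem contains the existence theorems of \cite{GK,GG2,Us}.

For saddles, the closest results concern a nondegenerate equilibrium. Moser \cite{Mo} assumed the Hessian to be definite on a resonant subspace. Fadell and Rabinowitz \cite{FR} assumed only that its signature there is nonzero. Under the latter hypothesis, Bartsch \cite{Ba} showed that periodic orbits either accumulate on the equilibrium within the critical level or exist on all nearby levels on one side. Theorem \ref{thm:B} below is an alternative of this kind. Critical manifolds which are orbits of a symmetry group are treated in \cite{PRS}. In our setting the eigenvalues may vary along $M$, collide and leave the imaginary axis.

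We do not know whether orientability can always be dropped from Theorem \ref{thm:main} (see Remark \ref{rmk:orient}), or whether the index determines the side when $\dim M>0$. We prove no multiplicity results.

\subsection{Lorentzian magnetic flows}
Let $g$ be a pseudo-Riemannian metric and $\omega$ a closed two-form on a closed manifold $M$. The magnetic flow is generated by $H=\frac12g^{-1}(p,p)$ on $T^*M$, with the canonical symplectic form twisted by $\omega$. For Riemannian $g$ and $\omega\not\equiv0$, Assenza, Benedetti and Macarini \cite{ABM} found periodic orbits on all low levels. For indefinite $g$ the zero section is a saddle, and Theorem \ref{thm:local} gives the following.

\begin{Theorem}
\label{thm:lorentz}
Let $g$ have signature $(-,+,\dots,+)$, and let $\omega$ have rank at least four at some point. Then every sufficiently small positive level of the magnetic flow carries a contractible periodic orbit, with period bounded independently of the level.
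\end{Theorem}

\section{Linearized dynamics and the variational problem}

\subsection{The variational problem}
We define $X_F$ by $i_{X_F}\Omega=dF$ and write $\tau$ for the coordinate on $S^1=\R/\Z$. In a Darboux chart, the one-periodic orbits of $F$, including the constant ones, are the critical points of the action
$$
{\mathcal A}_F(\gamma)=\int_{S^1}\Big(\tfrac12\Omega(\dot\gamma,\gamma)-F(\gamma)\Big)d\tau .
$$
Fix a compatible almost complex structure $J$, and use the metric $\Omega(\cdot,J\cdot)$. For a family $F_s$ running from $F_-$ to $F_+$, the negative gradient lines of the action are the solutions $w\colon\R\times S^1\to W$ of
\begin{equation}
\label{eq:floer}
\partial_sw+J(\partial_\tau w-X_{F_s})=0 .
\end{equation}
Along a solution from $\gamma_-$ to $\gamma_+$ the action drops by
\begin{equation}
\label{eq:energy}
E(w)=\int w^*\Omega+\int F_+(\gamma_+)-\int F_-(\gamma_-)=\iint\big(|\partial_sw|^2+\partial_sF_s\big)\,ds\,d\tau .
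\end{equation}

\subsection{The linearized dynamics}
Let $Q(y)=\frac12S(y,y)$ be a quadratic form on $(\R^{2n},\Omega)$, with Hamiltonian vector field $y\mapsto Ly$. Call $a>0$ a \emph{frequency} if $2\pi ia$ is an eigenvalue of $L$. For $s>0$, the Hermitian form
$$
B_s(v)=2\pi is\,\Omega(v,\bar v)-S(v,\bar v)
$$
on $\C^{2n}$ is degenerate exactly when $s$ is a frequency. Set $\nu(s)=\ind B_s-n$, where $\ind$ counts negative squares. Then $\nu(s)=0$ for large $s$. The jump $\sigma(a)=\nu(a-0)-\nu(a+0)$ is the \emph{Krein signature} of the frequency $a$.

Call $t>0$ \emph{nonresonant} if $ta\notin\Z$ for every frequency $a$. For such $t$ put
\begin{equation}
\label{eq:index}
I_Q(t)=\sum_{m\geq1}\nu(m/t)=\sum_a\sigma(a)\lfloor ta\rfloor .
\end{equation}
By the first expression, $I_Q(t)$ is locally constant in $Q$, even when $Q$ is degenerate. Complex conjugation shows that $I_{-Q}=-I_Q$. For $x\in M$ and $Q=\frac12d^2_xH$ we write $I_x$ for $I_Q$.

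We grade orbits so that a nondegenerate critical point of a $C^2$-small $F$ has as its degree the Morse index of $-F$. On the $m$th Fourier mode, ${\mathcal A}_{tQ}$ equals $tB_{m/t}$. Hence, if $Q$ is nondegenerate with $d$ positive squares, the origin has degree
\begin{equation}
\label{eq:degree}
d+2I_Q(t)
\end{equation}
as an orbit of $tQ$.

\begin{Lemma}
\label{lemma:linear}
\begin{enumerate}
\item[(i)] If $M$ is unbalanced, then $I_x(t)\neq0$ for some $x\in M$ and some nonresonant $t$.
\item[(ii)] If $Q$ is nondegenerate with $d>n$ positive squares, then $I_Q(t_1)<I_Q(t_2)$ for some nonresonant $t_1<t_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We may assume that $d_++r>n$. Choose $x$ where $\Omega|_M$ has rank $2r$, and an $r$-dimensional subspace $Y\subset T_xM\otimes\C$ on which $i\Omega(v,\bar v)$ is negative definite. For $v\in N_+\otimes\C$ and $y\in Y$ we have
$$
B_s(v+y)\leq-c|v|^2-cs|y|^2+Cs\big(|v|^2+|v||y|\big)
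$$
with $c,C>0$. Thus $\nu(s)\geq d_++r-n>0$ for small $s$, and some frequency has nonzero signature. If $a$ is the largest such frequency, then $I_x(t)=\sigma(a)$ for $t$ slightly greater than $1/a$.

(ii) Here $\sum\sigma(a)=\nu(+0)=d-n>0$. So some class of mutually commensurable frequencies has positive total signature. The function $I_Q$ jumps by this total at any common multiple of the periods $1/a$ of the class.
\end{proof}

We call $Q$ \emph{generic} if it is nondegenerate, $L$ has simple spectrum, and the frequencies are pairwise incommensurable. Such forms are dense. The periodic orbits of a generic form are circles in the elliptic planes. They are nondegenerate on their levels, and none lies on $\{Q=0\}$.

\subsection{Two general statements}
Theorems \ref{thm:main} and \ref{thm:local} will be deduced from the next two results. In the first, $H$ may be degenerate.

\begin{Theorem}
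\label{thm:A}
Let $U$ be as in Theorem \ref{thm:main} and let $x\in U$ be a critical point. Let $Q$ be a nondegenerate quadratic form in a Darboux chart centered at $x$, and let $\Delta$ be a small disc about $x$ in a maximal positive subspace of $Q$. Assume that
\begin{enumerate}
\item[(i)] $H>0$ on $\{Q\geq0\}\setminus\{x\}$ near $x$;
\item[(ii)] $[\Delta]\neq0$ in $H_*\big(U\cap\{H>-\eps\},U\cap\{H>0\};\Q\big)$ for some $\eps>0$;
\item[(iii)] $I_Q(t)>0$ for some nonresonant $t$.
\end{enumerate}
Then almost every sufficiently small positive level carries a periodic orbit contractible in $U$.
\end{Theorem}

This applies in particular to degenerate isolated minima, where ``almost every'' cannot be replaced by ``every'' \cite{GG1}.

\begin{Theorem}
\label{thm:B}
Suppose that $I_x(t)>0$ for some $x\in M$ and some nonresonant $t$, and let $P\geq t$. Then at least one of the following holds.
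\begin{enumerate}
\item[(a)] Every neighborhood of $M$ contains an orbit of period $P$ with $H>0$.
\item[(b)] Every neighborhood of $M$ contains a periodic orbit of period at most $P$ with $H=0$.
\item[(c)] For every neighborhood $V$ of $M$, all sufficiently small positive levels carry periodic orbits of period at most $P$ in $V$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:linear}, after changing the sign of $H$ if necessary, $I_x(t)>0$ for some $x$ and $t$. Take a generic $Q$ close to $\frac12d_x^2H$ such that $\frac12d_x^2H-Q$ is positive definite. Then $H>Q$ on a punctured neighborhood of $x$, the form $Q$ has $d_+$ positive squares, and $I_Q(t)>0$. This gives (i) and (iii) of Theorem \ref{thm:A}.

Embed a small disc bundle $D$ of $N_-$ in $\{H\leq0\}$, with $\partial D\subset\{H<-\eps\}$ for some $\eps>0$. It is cooriented by $N_+$, so intersection with $D$ is a linear function on the homology group in (ii). The disc $\Delta$ meets $D$ only at $x$, and does so transversally. This gives (ii).
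\end{proof}

\section{Simplification of the variational problem}

On an arbitrary $W$, solutions of \eqref{eq:floer} may escape to infinity or develop bubbles. Following Chekanov \cite{Ch} and Usher \cite{Us}, we avoid both problems by using only solutions of small energy.

\subsection{Walls}
A \emph{wall} is a compact set $Z\subset W$ together with a compact neighborhood $Z'$. We say that $F$ is \emph{free at $Z$}, with constants $C,\mu>0$, if $|X_F|\leq C$ on $Z'$ and
$$
\|\dot\gamma-X_F(\gamma)\|_{L^2}\geq\mu\quad\text{for every loop $\gamma$ meeting $Z'$.}
$$

\begin{Lemma}
\label{lemma:wall}
There is $e>0$, depending only on $J$, the wall, $C$ and $\mu$, with the following property. Suppose that $|X_{F_s}|\leq2C$ on $Z'$ for all $s$, and that $F_s$ is free at $Z$ with constants $2C,\mu/2$ for all $s$ outside a set of measure at most $e$. Then no solution of \eqref{eq:floer} with $\iint|\partial_sw|^2\leq e$ meets $Z$. This remains true when $F_s$ depends on $\tau$ and $J$ is slightly perturbed in an $(s,\tau)$-dependent way.
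\end{Lemma}

The proof is in the appendix. Freeness will be checked by means of the next claim.

\begin{Claim}
\label{claim:free}
Let $K$ be a function without critical points on $Z'$, and let $\alpha,\beta>0$. Assume that $Z'$ meets no closed orbit of $K$ which has period $\alpha$ and $K<0$, or period $\beta$ and $K>0$, or period at most $\max(\alpha,\beta)$ and $K=0$. Then there are $C,\mu,\eta_0>0$ such that $\chi(K)$ is free at $Z$ with constants $C,\mu$ whenever $\chi'$ takes values between $\alpha$ and $\beta$, equals $\alpha$ on $(-\infty,-\eta_0]$ and equals $\beta$ on $[\eta_0,\infty)$.

Moreover, $\chi(K)$ may be changed arbitrarily outside a fixed neighborhood of the trajectories of $K$ of duration $\max(\alpha,\beta)$ issuing from $Z'$.
\end{Claim}

\begin{proof}
The bound on the vector field is clear. If no $\mu$ and $\eta_0$ work, there are functions $\chi_i$, for which $\eta_0\to0$, and loops $\gamma_i$ starting in $Z'$ whose $L^2$-errors tend to zero. Along a subsequence, $\chi_i'(K(\gamma_i))$ converges weakly to a function $\lambda$. By the Arzel\`a--Ascoli theorem, $\gamma_i$ converges uniformly to a solution of $\dot\gamma=\lambda X_K(\gamma)$; in particular, it stays in the given neighborhood for large $i$. The limit is a reparametrized closed orbit of period $\int\lambda$. We have $\lambda\equiv\alpha$ if $K(\gamma)<0$, and $\lambda\equiv\beta$ if $K(\gamma)>0$. In every case the assumption is violated.
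\end{proof}

\subsection{The truncated complex}
\label{sec:complex}
Let $U$ be a compact region, and consider autonomous Hamiltonians which are free at $\partial U$ with fixed constants. Take $e$ as in Lemma \ref{lemma:wall}, and smaller than half the area of any nonconstant $J$-holomorphic sphere in $U$. Let $\Lambda$ be the ring of finite sums $\sum c_iT^{a_i}$, with $c_i\in\Q$ and $a_i\geq0$, modulo $T^e$. Let $u$ be a variable of degree $-2$, and fix an integer $N$ and a number $\eps'>0$.

We use the standard $S^1$-equivariant Floer complex \cite{Vi,BO,Zh}, in the following form. The module $\CF(F,U)$ is free over $\Lambda[u]/(u^N)$. Its generators are the one-periodic orbits of a small nondegenerate perturbation of $F$ which lie in $U$ and are contractible there. The differential is
$$
\partial=\partial_0+u\partial_1+u^2\partial_2+\cdots,
$$
where $\partial_0$ is the Floer differential and $\partial_i$ counts Floer cylinders coupled to gradient lines in $\C P^{N-1}$. Here and in the maps below, a cylinder contributing to the coefficient of $u^i$ is counted with the weight $T^{E(w)+i\eps'}$. We take the perturbations so small that this exponent is at least $\iint|\partial_sw|^2$. Unless stated otherwise, homotopies of Hamiltonians are linear, increasing, and performed within a very short interval of $s$.

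Only cylinders with $\iint|\partial_sw|^2<e$ are counted. By Lemma \ref{lemma:wall} they stay in $U$, and by the choice of $e$ they do not bubble. The exponents are nonnegative and add under gluing. Hence the usual transversality, compactness and gluing arguments apply, and they give the following.

\begin{enumerate}
\item[(F1)] If $F<F'+\eta$ on $U$, continuation from $F$ to $F'+\eta$ is a $\Lambda[u]$-linear chain map $\Phi^\eta\colon\CF(F,U)\to\CF(F',U)$. Up to chain homotopy,
$$
\Phi^{\eta'}\Phi^{\eta}=\Phi^{\eta+\eta'},\qquad\Phi^{\eta+c}=T^c\Phi^\eta\quad(c>0),
$$
and $\Phi^\eta=T^\eta$ when $F=F'$.
\item[(F2)] Let $B_0$ be a ball in the interior of $U$, and suppose that $e$ is also small enough for the wall $\partial B_0$. If $F$ is free at $\partial B_0$, the orbits in $B_0$ span a direct summand $\CF(F,B_0)$. Continuation maps between such Hamiltonians respect the splitting. These summands and the maps between them depend only on the data in $B_0$.
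\end{enumerate}
Note that $e$ depends neither on $N$ nor on $\eps'$.

\section{An outline of the proof}
\label{sec:outline}

We prove Theorems \ref{thm:A} and \ref{thm:B} together, assuming that the conclusion fails. First we bring both to a common form.

For Theorem \ref{thm:A}, replace $Q$ by a nearby generic form $Q'$ such that $Q-Q'$ is positive definite. On $\{Q<0\}$ we have $Q'\leq-c|y|^2$, while $H\geq-C|y|^2$. After multiplying $Q'$ by a large constant, and dividing $t$ by the same constant, we get $H\geq\min(Q',0)$ near $x$.

For Theorem \ref{thm:B}, pass to a finite cover of a tubular neighborhood of $M$ on which $N_+$ is orientable. This is allowed because each of (a), (b), (c) descends from the cover. Choose a neighborhood $V$ of $M$ which contains no other critical points and for which all three alternatives fail. Let $U$ be a closed tubular neighborhood of $M$ so thin that trajectories of duration $P$ starting near $U$ stay in $V$. Choose $Q$ as in the proof of Theorem \ref{thm:main}, so that $H\geq Q$ near $x$.

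In both cases we now have a compact region $U$ in which all critical points of $H$ are interior and lie on $\{H=0\}$. We have a generic form $Q$ and a nonresonant $t_1$ with $I_Q(t_1)>0$; in the second case $t_1\leq P$. In linear coordinates write $Q=|y_+|^2-|y_-|^2$, and let $B\subset\operatorname{int}U$ be a small closed round ball about $x$. Then
\begin{equation}
\label{eq:cone}
H\geq\min(Q,0)\ \text{ on }B,\qquad H>0\ \text{ on }B\cap\{Q\geq0\}\setminus\{x\},
\end{equation}
and the disc $\Delta=B\cap\{y_-=0\}$ satisfies condition (ii) of Theorem \ref{thm:A}.

Finally, fix $t_0\in(0,t_1)$ so small that $t_0H$ and $t_0Q$ are $C^2$-small. The precise requirement, which depends only on $H$, $U$, $B$, $Q$ and $J$, is given in Section \ref{sec:step2proof}.

\subsection{Step 1}
Levels without periodic orbits allow us to steepen $t_0H$ just above the critical value without creating one-periodic orbits.

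\begin{Lemma}
\label{lemma:1}
There are $C,\mu>0$ such that for every $\eta>0$ one can find a smooth nondecreasing function $\rho$, vanishing on a neighborhood of $(-\infty,0]$, for which $F=t_0H+\rho(H)$ has the following properties:
\begin{enumerate}
\item[(1)] no nonconstant one-periodic orbit of $F$ lies in $U$ and is contractible there;
\item[(2)] $F\geq t_1Q-\eta$ on $B\cap\{Q>0\}$;
\item[(3)] $F$ is free at $\partial U$ with constants $C,\mu$.
\end{enumerate}
\end{Lemma}

\subsection{Step 2}
By (1), the complex of $F$ is a Morse complex on which the circle acts trivially. By (2), the class $u^j[\Delta]$ is divisible by $u^{j+1}$ there, for some $j$. These two facts are incompatible, which leads to the desired contradiction.

\begin{Lemma}
\label{lemma:2}
Given $C$ and $\mu$, no function $\rho$ as in Lemma \ref{lemma:1} exists when $\eta$ is sufficiently small.
\end{Lemma}

\section{Step 1}

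\subsection{The case of Theorem \ref{thm:A}}
\label{sec:ae}
We use a variant of the argument of Hofer, Zehnder and Struwe \cite{HZ,St}. Let $O_P\subset(0,\delta_0)$ be the set of levels without a periodic orbit of period at most $P$ contractible in $U$. It is open by the Arzel\`a--Ascoli theorem. By assumption, $\bigcap_PO_P$ has positive measure in every interval $(0,\delta)$.

By \eqref{eq:cone}, there is $\delta\in(0,\delta_0/4)$ such that $H\geq\delta$ on $B\cap\{t_1Q\geq\eta\}$. Let $m>0$ be the measure of $(0,\delta)\cap\bigcap_PO_P$. Put $h=t_1\max_B|Q|$ and $P=t_0+2h/m$. Choose $\rho$ with $\rho(0)=0$ such that $\rho'$ has compact support in $O_P\cap(0,\delta)$,
$$
0\leq\rho'\leq P-t_0\quad\text{and}\quad\int\rho'=h.
$$

A one-periodic orbit of $F$ on the level $c$ is an orbit of $H$ of period $t_0+\rho'(c)\leq P$. Where $\rho'\neq0$ there is no such contractible orbit, by the definition of $O_P$. Where $\rho'=0$ there is none because $t_0$ is small. This gives (1). On $B\cap\{Q>0\}$ we have $F\geq0$, and $F\geq h$ wherever $t_1Q\geq\eta$. This gives (2). Finally, $X_F=t_0X_H$ on $\{|H|\geq\delta_0/4\}$, so (3) follows from Claim \ref{claim:free} with $\alpha=\beta=t_0$.

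\subsection{The case of Theorem \ref{thm:B}}
Since (c) fails for $V$, there are arbitrarily small $c>0$ such that the level $c$ has no periodic orbit of period at most $P$ in $U$. By compactness, the same holds for all levels in an interval $O\subset(c/2,2c)$ about $c$. Let $\rho$ vanish to the left of $O$, and let $\rho'$ increase from $0$ to $P-t_0$ within $O$ and remain constant thereafter.

Property (1) holds on the levels below $O$ because $t_0$ is small, on those in $O$ by the choice of $O$, and on those above $O$ because (a) fails. On $B\cap\{Q>0\}$ we have
$$
F\geq PH-2Pc\geq t_1Q-2Pc,
$$
which gives (2) for small $c$. Since (a) and (b) fail, Claim \ref{claim:free} applies with $K=H$, $\alpha=t_0$ and $\beta=P$. It gives (3), with constants independent of $c$. This completes the proof of Lemma \ref{lemma:1}.

\section{Step 2}

\subsection{Two facts about the global complex}

\begin{Lemma}
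\label{lemma:iso}
Let $F\leq F'$ be free at $\partial U$. Suppose that they have the same one-periodic orbits contractible in $U$, and that $F=F'$ near these orbits. Then the continuation map $\Phi^0\colon\CF(F,U)\to\CF(F',U)$ is defined, obeys \textup{(F1)}, and is an isomorphism.
\end{Lemma}

\begin{proof}
Use the same perturbation for $F$ and $F'$, supported where they agree. The two complexes then have the same generators, and the linear homotopy is nondecreasing, so no shift is needed. Consider the $u^0$-term of $\Phi^0$. By \eqref{eq:energy}, the cylinders with $E=0$ are exactly the stationary ones, and these are regular. Thus $\Phi^0$ differs from the identity by a matrix whose entries lie in the ideal generated by $u$ and the $T^a$ with $a>0$. Such a matrix is nilpotent.
\end{proof}

The next lemma is the familiar reduction to Morse theory \cite{SZ}. We include the proof because the threshold must not depend on the Morse function.

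\begin{Lemma}
\label{lemma:morse}
There is $\kappa>0$, depending only on $U$ and $J$, with the following property. Let $e<\kappa$, and let $F,F'$ be Morse functions, free at $\partial U$ and equal on the wall, whose differentials have $C^1$-norm less than $\kappa$. Then, for a generic $\tau$-independent perturbation of $J$, the differential of $\CF(F,U)$ is $\partial=\partial_0$, and it counts trajectories of $\nabla F$. The $u^0$-term of a continuation map from $F$ to $F'$ is the Morse continuation map.
\end{Lemma}

\begin{proof}
Use data independent of $\tau$ and of the point in $\C P^{N-1}$. The whole homotopy is free at $\partial U$, so we may perform it over an interval of length one. By the mean value inequality, every cylinder with $\iint|\partial_sw|^2<e$ satisfies $|dw|\leq\kappa'$, where $\kappa'\geq\kappa$ tends to zero with $\kappa$.

Trivialize $w^*TW$ by unitary parallel transport, first along $w(\cdot,0)$ and then along the short geodesics from $w(s,0)$ to $w(s,\tau)$. In this frame $\xi=\partial_\tau w$ satisfies $|\partial_s\xi+i\partial_\tau\xi|\leq O(\kappa')|\xi|$. Since the loop $w(s,\cdot)$ is closed, the mean of $\xi(s,\cdot)$ is $O(\kappa')\|\xi(s,\cdot)\|_{L^2}$. Integration by parts and the Poincar\'e inequality give, in $L^2(\R\times S^1)$,
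$$
\|\xi\|\leq\|\partial_\tau\xi\|\leq\|\partial_s\xi+i\partial_\tau\xi\|\leq O(\kappa')\|\xi\| .
$$
Hence $\xi=0$ for small $\kappa$.

The same estimate applies to the zero-mean part of any element of the kernel or cokernel of the linearized operator. Regularity for the Morse problem therefore implies regularity for the Floer problem. In particular, there are no cylinders of negative index. A contribution to $\partial_i$ would come from a cylinder of index $1-2i$, so $\partial_i=0$ for $i\geq1$.
\end{proof}

\subsection{The local models}
\label{sec:models}
Let $\theta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, with $\theta'>0$ in between. For nonresonant $\alpha,\beta$, let $Q_{\alpha,\beta}$ denote either of the two Hamiltonians $\chi(Q)$ defined by $\chi(0)=0$ and
\begin{equation}
\label{eq:corner}
\chi'(s)=\alpha+(\beta-\alpha)\theta(s/\eta)
\quad\text{or}\quad
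\chi'(s)=\beta+(\alpha-\beta)\theta(-s/\eta).
\end{equation}
Up to $O(\eta)$, both equal $\alpha Q$ where $Q\leq0$ and $\beta Q$ where $Q\geq0$. Note that $Q_{\alpha,\alpha}=\alpha Q$. From now on the constants in $O(\eta)$ do not depend on $\eta$ or $\rho$, and $F\lesssim F'$ means that $F\leq F'+O(\eta)$. Thus
$$
Q_{\alpha,\beta}\lesssim Q_{\alpha',\beta'}\quad\text{if}\quad\alpha\geq\alpha'\ \text{ and }\ \beta\leq\beta'.
$$

We shall use finitely many slopes. Let $B_0$ be a ball about $x$ so small that the trajectories of $Q$ starting near $B_0$ stay well inside $\frac12B$ for times up to the largest slope. Since $Q$ is generic, Claim \ref{claim:free} shows that every Hamiltonian equal to some $Q_{\alpha,\beta}$ on $\frac12B$ is free at $\partial B_0$, with constants independent of small $\eta$.

The one-periodic orbits of $Q_{\alpha,\beta}$ are the origin and finitely many transversally nondegenerate circles. The circles lie in the elliptic planes, on levels $|Q|\leq2\eta$, so all actions are $O(\eta)$. For small $\eta$, therefore, the truncation at $T^e$ discards nothing in $B_0$, and each exponent of $T$ is determined by the ends of the cylinder and the power of $u$. Terms of high order in $u$ vanish for degree reasons. Setting $T=1$, we obtain for large $N$ a graded complex over $\Q[u]$, whose homology we denote by $\HF(Q_{\alpha,\beta})$. By (F1), the two choices in \eqref{eq:corner} give isomorphic homology.

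Conversely, take $N\eps'\leq\eta$. The assignment $u^i\gamma\mapsto T^{a-{\mathcal A}(\gamma)+i\eps'}u^i\gamma$, with a suitable $a=O(\eta)$, is a chain map to $\CF(Q_{\alpha,\beta},B_0)$. So any relation in $\HF$ holds in the homology of the latter complex once its terms are multiplied by factors $T^{O(\eta)}$. The powers of $u$ occurring below are bounded in terms of the degrees of the orbits, and we take $N$ larger than all of them.

\begin{Lemma}
\label{lemma:local}
\begin{enumerate}
\item[(i)] The module $\HF(Q_{\alpha,\beta})[u^{-1}]$ is free of rank one over $\Q[u,u^{-1}]$. For $\alpha\geq\alpha'$ and $\beta\leq\beta'$, the continuation map $\HF(Q_{\alpha,\beta})\to\HF(Q_{\alpha',\beta'})$ becomes an isomorphism when $u$ is inverted.
\item[(ii)] Let $F\leq F'$ be free at $\partial B_0$, with $F(x)=F'(x)$. Suppose that $x$ is the only one-periodic orbit of each in $B_0$, and that it is nondegenerate and of the same degree for both. Then continuation takes $x$ to $\pm x$.
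\end{enumerate}
\end{Lemma}

\begin{proof}
(i) This is a local form of the localization theorem of \cite{Zh,ACF}. Filter the complex by action. We use the known local computation \cite[\S6]{Zh}, \cite[\S2]{GG3}: over $\Q$, the local equivariant Floer homology of a nonconstant, transversally nondegenerate orbit is annihilated by $u$. (Its complex has two generators, joined by $\pm mu$ or by $\pm2$, where $m$ is the multiplicity.) Once $u$ is inverted, only the origin contributes. This proves the first assertion.

For the second, it suffices to change one slope at a time. Use the first choice in \eqref{eq:corner} when changing $\beta$, and the second when changing $\alpha$. The homotopy is then nondecreasing, and it is stationary near the origin. So the continuation map respects the filtration and is the identity on the contribution of the origin.

(ii) By \eqref{eq:energy}, the constant cylinder is the only solution. The same identity for the linearized equation, which is also monotone, shows that the linearized operator is injective. Its index is zero, so the solution is regular.
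\end{proof}

\subsection{Proof of Lemma \ref{lemma:2}}
\label{sec:step2proof}
By \eqref{eq:cone}, there is a smooth function $g$ with $g(0)=0$, $g(s)\leq s/2$ and $g'(s)>0$ for $s>0$, such that $g(|y_+|^2)\leq H(y)$ on $B\cap\{Q\geq0\}$. The function
$$
G=g(|y_+|^2)-|y_-|^2
$$
satisfies $G\leq\min(H,Q)$ on $B$ and has no critical point other than $x$. Put
$$
G_0=t_0\big(G+\eta|y_+|^2\big).
$$
For $\eta\leq1/2$ we have $G_0\leq t_0Q$, and $x$ is a nondegenerate critical point of the same index for both.

Fix a cut-off function $\zeta$ supported in $B$ and equal to $1$ on $\frac12B$. Extend each local model $K$, that is, $G_0$ or $Q_{\alpha,\beta}$, to $W$ as $\zeta K+(1-\zeta)t_0H$, keeping the same notation. We require $t_0$ to be so small that $t_0H$, $t_0Q$ and $G_0$ satisfy the bound of Lemma \ref{lemma:morse} with room to spare. This is legitimate because $G$ and $\zeta$ do not depend on $t_0$.

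By Claim \ref{claim:free}, all these extensions are free at $\partial U$ and $\partial B_0$, uniformly for small $\eta$. We can thus fix $e$ in terms of $C$, $\mu$ and the data above, \emph{before} choosing $\eta$.

Now suppose that $\rho$ exists. Perturb $H$ near its critical set, within the region where $\rho(H)$ vanishes, to a function $\tilde H$ which is Morse on $U$. We take the perturbation as $C^2$-small as needed, and in particular smaller than $\eta$. Set
$$
F_0=t_0\tilde H,\qquad F_1=F_0+\rho(H).
$$
By (1), the one-periodic orbits of either Hamiltonian which are contractible in $U$ are the critical points of $\tilde H$. Lemma \ref{lemma:iso} therefore gives an isomorphism
\begin{equation}
\label{eq:iso}
\CF(F_0,U)\cong\CF(F_1,U).
\end{equation}
By \eqref{eq:cone} and (2), we have on $U$
\begin{equation}
\label{eq:order}
G_0\lesssim t_0Q\lesssim Q_{t_0,t_1}\lesssim F_1,\qquad
t_1Q\lesssim Q_{t_0,t_1},\qquad
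G_0\lesssim F_0 .
\end{equation}

The point $x$ is the only generator in $B_0$ for $G_0$ and for $t_1Q$. Let $\xi_0$ and $\xi_1$ be its respective images in $\HF(Q_{t_0,t_1})$. By Lemma \ref{lemma:local}, each generates this module once $u$ is inverted. By \eqref{eq:degree}, $\deg\xi_1-\deg\xi_0=2I$, where $I=I_Q(t_1)\geq1$. Hence
$$
u^j\xi_0=c\,u^{j+I}\xi_1
$$
for some $j\geq0$ and $c\in\Q$.

Map this relation to $\CF(F_1,U)$, and then to $\CF(F_0,U)$ by the inverse of \eqref{eq:iso}. Let $\Phi$ be the continuation map from $G_0$ to $F_0$. By (F1) and \eqref{eq:order}, the class $\xi_0$ is sent to that of $\Phi(x)$, up to factors $T^{O(\eta)}$. So there is $a=O(\eta)$ such that
$$
T^au^j\Phi(x)\in u^{j+1}\CF(F_0,U)+\operatorname{im}\partial .
$$
By Lemma \ref{lemma:morse}, $\partial=\partial_0$ here. Taking the coefficient of $u^j$, we find that $T^a\Phi_0(x)$ is a $\partial_0$-boundary, where $\Phi_0$ is the Morse continuation map.

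All critical values of $F_0$ in $U$ are $O(\eta)$, and the exponents of $T$ in $\partial_0$ are differences of critical values. The complex is thus graded by action, and for small $\eta$ the component containing $T^a\Phi_0(x)$ is unaffected by the truncation. We may set $T=1$ in it. We conclude that $\Phi_0(x)$ is a boundary in the ordinary Morse complex formed by the trajectories of $\nabla F_0$ in $U$.

On the other hand, cut off the ascending manifolds of $F_0$, and that of $x$ for $G_0$, at a small positive level independent of $\eta$. They then remain in $U$ and in $B_0$, respectively. For small $\eta$ they lie in $\{H>-\eps\}$, and they are cut off inside $\{H>0\}$. They define the usual maps from Morse homology to
$$
H_*\big(U\cap\{H>-\eps\},U\cap\{H>0\};\Q\big),
$$
and these maps commute with monotone continuation. The ascending disc of $x$ for $G_0$ represents $\pm[\Delta]$, as one sees by contracting $y_-$ to zero. Hence $[\Delta]=0$, contrary to condition (ii). This proves Lemma \ref{lemma:2}, and with it Theorems \ref{thm:A} and \ref{thm:B}. \qed

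\begin{Remark}
\label{rmk:orient}
Suppose that $t_1a<2$ for all frequencies $a$ of $Q$. Then all circles in Lemma \ref{lemma:local} are simple, and the proof works over $\Z/2$. So orientability is not needed in Theorem \ref{thm:main} if, at some point of $M$, the largest frequency has nonzero signature.
\end{Remark}

\section{The remaining theorems}

\subsection{Proof of Theorem \ref{thm:point}}
Let $x$ be the critical point. By Lemma \ref{lemma:linear}, there are nonresonant $t_1<t_2$ with $I_x(t_1)<I_x(t_2)$. Choose generic forms $Q$ and $Q^+$ close to $\frac12d_x^2H$, with $Q<H<Q^+$ on $B\setminus\{x\}$ for a small ball $B\subset\{|H|\leq\delta_0/4\}$. If they are close enough, both have the same index as the Hessian and the same values of $I$ at $t_1$ and $t_2$.

Suppose that the conclusion fails. The construction of Section \ref{sec:ae} uses only \eqref{eq:cone}. Applied with $t_2$ in place of $t_1$, it gives a function $\rho$ for every $\eta$. Let $\varphi(0)=0$ and $t_0\leq\varphi'\leq t_2$, with $\varphi'=t_2$ on $[-\delta_0/4,-2\eta]$ and $\varphi'=t_0$ outside $[-\delta_0/2,-\eta]$. Set
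$$
F_0=\varphi(H),\qquad F_1=F_0+\rho(H).
$$
These Hamiltonians are uniformly free at $\partial U$. They agree near $\{H\leq0\}$, and neither has a contractible one-periodic orbit in $U\cap\{H>0\}$. So \eqref{eq:iso} holds again, by Lemma \ref{lemma:iso}.

This time extend the local models as $\zeta K+(1-\zeta)F_0$. On $B$ we have $F_0=\min(t_0H,t_2H)+O(\eta)$. Therefore
$$
Q_{t_2,t_0}\lesssim t_2Q\lesssim F_1,\qquad Q_{t_2,t_0}\lesssim F_0\lesssim t_1Q^+ .
$$
Using the inverse of \eqref{eq:iso} and the projection from (F2), form the composition
$$
\Psi\colon\CF(t_2Q,B_0)\to\CF(F_1,U)\to\CF(F_0,U)\to\CF(t_1Q^+,B_0).
$$
Its source and target are generated by $x$ and have zero differential.

Take a homogeneous class in $\HF(Q_{t_2,t_0})$ which is not $u$-torsion. By Lemma \ref{lemma:local}, continuation to $t_2Q$ takes it to $c_2u^{j_2}x$, and continuation through $t_1Q$ to $t_1Q^+$ takes it to $c_1u^{j_1}x$, where $c_1,c_2\neq0$. By \eqref{eq:degree},
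$$
j_2-j_1=I_x(t_2)-I_x(t_1)>0 .
$$
By (F1), $T^{a_1}c_1u^{j_1}x=T^{a_2}c_2u^{j_2}\Psi(x)$ with $a_1,a_2=O(\eta)$. For small $\eta$ we have $a_1<e$, and the left side is not divisible by $u^{j_2}$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:local}}
By Lemma \ref{lemma:linear}, we may assume that $I_x(t)>0$. Each alternative of Theorem \ref{thm:B} implies the first assertion. For the second, we show that (a) and (b) both fail for almost every $P\in[t,t+1]$.

Let $\gamma_i$ be periodic orbits tending to $M$, with periods $p_i\leq P$, parametrized by $S^1$. Passing to iterates and to a subsequence, we may assume that $p_i\to p\geq P/2$. Let $x_i\in M$ be the point nearest to $\gamma_i(0)$, at distance $r_i>0$. We may assume that $x_i\to x_\infty$ and that, in a chart, $(\gamma_i-x_i)/r_i$ converges in $C^1$ to a loop $\xi$ solving $\dot\xi=pL\xi$. Here $L$ is the linearization at $x_\infty$.

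The vector $\xi(0)$ is a unit normal to $M$ and $\ker L=T_{x_\infty}M$, so $\xi$ is nonconstant. Moreover, $H(\gamma_i)/r_i^2\to\frac12d^2H(\xi,\xi)$, and this limit is nonzero by hypothesis. Thus (b) fails.

Suppose that (a) holds, so that we may take $p_i=P$. Let ${\mathcal E}\to M$ be the bundle of trigonometric polynomial loops in $TW|_M$ with zero mean and degree at most $k$. Here $k$ exceeds $t+1$ times the largest frequency on $M$. The mean of $\xi$ lies in $T_{x_\infty}M$, and after subtracting it we have $\xi\in{\mathcal E}$. Define functions on ${\mathcal E}$ by
$$
a(z)=\tfrac12\int\Omega(\dot z,z)\,d\tau,\qquad b(z)=\tfrac12\int d^2H(z,z)\,d\tau .
$$
Then $\xi$ is a fibrewise critical point of $a-Pb$, and $a(\xi)=Pb(\xi)\neq0$.

Let $Y$ be any vector field on $W$ tangent to $M$. Hamilton's equation gives
$$
\int\Omega(\dot\gamma_i,Y)\,d\tau=P\int(YH)(\gamma_i)\,d\tau .
$$
The function $YH$ and its differential vanish on $M$. Apply Stokes' formula on the left, divide by $r_i^2$ and pass to the limit. This yields
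$$
\tfrac12\int({\mathcal L}_Y\Omega)(\dot\xi,\xi)\,d\tau=\tfrac P2\int d^2(YH)(\xi,\xi)\,d\tau .
$$
The flow of $Y$ acts on ${\mathcal E}$ by its differential, and the last identity says that $a-Pb$ is stationary at $\xi$ under this action. Since $Y(x_\infty)\in T_{x_\infty}M$ is arbitrary, $\xi$ is a critical point of $a-Pb$ on ${\mathcal E}$. Hence $P$ is a critical value of the smooth function $a/b$ on the finite-dimensional manifold ${\mathcal E}\cap\{b\neq0\}$. By Sard's theorem, such $P$ form a null set. For any other $P$, alternative (c) holds. \qed

\subsection{Proof of Theorem \ref{thm:lorentz}}
Here $n=\dim M$, $d_+=n-1$ and $r\geq2$, so the zero section is unbalanced. Along a nonconstant trajectory with $H\leq0$, the velocity in $M$ is a nonzero causal vector. A local time function is therefore strictly monotone along it, and the trajectory cannot close up within a small chart. The same argument applies to the linearized flow at any point of $M$.

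Consequently the additional assumption of Theorem \ref{thm:local} holds. The orbits that theorem provides are short, since their periods are bounded and their speeds are small. So they are contractible and lie on positive levels. \qed

\section{Appendix: cylinders of small energy}

\begin{proof}[Proof of Lemma \ref{lemma:wall}]
We follow the argument of \cite[\S2.1]{Us}. Let $A$ be the set of $s$ for which the loop $w(s,\cdot)$ meets $Z'$. Since $|\partial_sw|=|\partial_\tau w-X_{F_s}|$, the measure of $A$ is at most $e+4e/\mu^2$.

Consider the graph $\tilde w$ of $w$ in $\R\times S^1\times W$, with the product metric and the closed form
$$
\tilde\Omega=\Omega+(2C^2+1)\,ds\wedge d\tau .
$$
On $w^{-1}(Z')$ we have $\partial_\tau w=J\partial_sw+X_{F_s}$ with $|X_{F_s}|\leq2C$. There the area element of the graph is at most $c_1(1+|\partial_sw|^2)$, where $c_1$ depends only on $C$. Also,
$$
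\tilde w^*\tilde\Omega(\partial_s,\partial_\tau)\geq|\partial_sw|^2-2C|\partial_sw|+2C^2+1\geq\tfrac12\big(1+|\partial_sw|^2\big).
$$
So over $Z'$ the area of any piece of the graph is at most $2c_1$ times the integral of $\tilde\Omega$ over it.

Suppose that $w(z)\in Z$. Fix a small radius $\varrho_0$, depending only on the wall and the metric, such that the ball of radius $\varrho_0$ about $\tilde w(z)$ is a coordinate ball lying over $Z'$. Let $\Theta(\varrho)$ be the area of the graph within distance $\varrho$ of $\tilde w(z)$, and let $\ell(\varrho)$ be the length of the boundary of this piece. The isoperimetric inequality for $\tilde\Omega$ and the coarea formula give
$$
\Theta\leq c_2\ell^2\leq c_2(\Theta')^2
$$
for almost every $\varrho\leq\varrho_0$. As in the monotonicity lemma \cite{Si}, integration yields $\Theta(\varrho_0)\geq\varrho_0^2/(4c_2)$. On the other hand,
$$
\Theta(\varrho_0)\leq c_1\iint_{A\times S^1}\big(1+|\partial_sw|^2\big)\,ds\,d\tau\leq c_1\big(2+4/\mu^2\big)e .
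$$
These bounds are incompatible for small $e$. No derivatives of $X_{F_s}$ or $J$ were used, so the same proof covers $\tau$-dependent Hamiltonians and small perturbations of $J$.
\end{proof}

\end{document}
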